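\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,esint,enumerate}
\usepackage[totalwidth=15cm,totalheight=22cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\H}{{\mathscr H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\hes}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{DC Calculus by a uniqueness argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the main result of Ambrosio and Bertrand on $DC$ Calculus: tensors of bounded variation on a $DC_0$ Riemannian manifold, possibly with jumps, have a measure-valued covariant derivative which obeys the usual rules. We show that four of these rules characterize the derivative, so that its independence of the chart needs no computation. The formulas for the Hessian and the Laplacian of $DC$ functions follow from the same four rules.
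\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we return to the second order calculus on the manifold part of a finite dimensional Alexandrov space with curvature bounded below. By the work of Otsu and Shioya \cite{OS} and Perelman \cite{Per}, this set carries an atlas whose transition maps are $DC$ (differences of concave functions) and a Riemannian metric of bounded variation. The Christoffel symbols are therefore measures. Perelman developed a calculus in this setting for objects whose derivatives have no jump part, see also \cite{KMS}. This restriction excludes the gradient of a distance function, which in general jumps across the cut locus.

Ambrosio and Bertrand \cite{AB} removed the restriction. Their main result states that, on a $DC_0$ Riemannian manifold, the classical coordinate formula defines a measure-valued covariant derivative $DS$ for tensors $S$ of bounded variation, independently of the chart, and that $D$ behaves as in the smooth case. Specifically, for a $DC$ function $u$ one has
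$$\hes u(X,Y)=D_X(du(Y))-du(D_XY),\qquad D_{\nabla u}\nabla u=\tfrac12\nabla|\nabla u|_g^2,$$
the trace of $\hes u$ is the weak Laplacian of $u$, and the Hessian satisfies an integration by parts formula of $\Gamma_2$ type. We prove all these statements (Theorem~\ref{main} and Propositions~\ref{identities} and~\ref{gamma2}).

The only proof known to us in this generality is the one in \cite{AB}. It first establishes a chain rule for $BV$ functions under transition maps, by an approximation result for measures. It then computes the transformation laws of the Christoffel symbols and of $DS$. Finally, it checks the two identities above by a case analysis on the jump sets. Our proof has none of these steps. We observe that the coordinate formula satisfies four rules which make no reference to a chart: the Leibniz rule, $Dg=0$, the symmetry of $Ddu$, and the divergence theorem. We then show that at most one operator satisfies them. The divergence theorem determines $D$ on functions, and so replaces the chain rule. The second and third rules determine $D$ on differentials, and the Leibniz rule extends this to all tensors. Jumps need no separate treatment, because the Leibniz rule holds for \emph{all} bounded $BV$ functions once each factor is replaced by the mean of its upper and lower approximate limits.

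The fine theory of $BV$ functions enters only through two textbook facts, recalled in Theorem~\ref{fine}, and we use no result of \cite{AB} in the proofs. The argument also gives a little more than the original statements. It characterizes $D$, it applies to tensors of any type, and it needs no continuity assumption on their components (an extension anticipated in \cite[Section 2.2]{AB}). Moreover, the integration by parts formula for the Hessian holds for any two $DC$ functions, whereas one of them is $DC_0$ in \cite{AB}.

The individual ingredients are known. The Leibniz rule just mentioned is due to Vol'pert \cite{Vol}; we include its proof by mollification, in the manner of Chen and Frid \cite{CF}. Kuwae and Shioya \cite{KS} use it on Alexandrov spaces for factors with essentially disjoint jump sets, and Brena and Gigli \cite{BG} prove it on $RCD$ spaces. Recovering the derivative of a function from two divergences is the idea of Anzellotti's pairing \cite{Anz}. Formula \eqref{koszul} below is the expression of the Hessian in the $\Gamma_2$ calculus \cite{Bakry}. It underlies Gigli's definition of the Hessian \cite{Gigli}, and it appears alongside the $DC$ Calculus in \cite{KK}. Our use of it follows the classical uniqueness proof for the Levi-Civita connection; see \cite{LM} for a distributional Koszul formula on manifolds with a smooth atlas. Our contribution is to combine these ingredients so that no derivative has to be transformed from one chart to another.

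The plan is the following. Section~\ref{sec:bv} contains the two lemmas on $BV$ functions that we need, and Section~\ref{sec:man} the definitions of the manifolds and their tensors. The main theorem is proved in Section~\ref{sec:cov} and applied to the Hessian and the Laplacian in Section~\ref{sec:hess}. The last section recalls how Alexandrov spaces fit in this setting. Statements of \cite{AB} are numbered as in the arXiv version.

\section{Function spaces}\label{sec:bv}

\subsection{Bounded $BV$ functions and their precise representatives}

In this section $\Omega\subset\R^N$ is open and functions are identified when they agree Lebesgue almost everywhere. We write $\partial_if$ for the distributional derivative of $f$, and $f_\ep$ for its convolution with a standard radial mollifier.

\begin{defi}[Precise representative]
For $f\in L^\infty_{loc}(\Omega)$ and $x\in\Omega$, set
$$f^\vee(x)=\inf\bigl\{t:\ \{f>t\}\text{ has density $0$ at $x$}\bigr\},\qquad f^\wedge=-(-f)^\vee,\qquad \ov f=\tfrac12(f^\wedge+f^\vee).$$
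These are locally bounded Borel functions. We call $f$ approximately continuous at $x$ if $f^\wedge(x)=f^\vee(x)$, or equivalently if $\fint_{B_r(x)}|f-\ov f(x)|\,dy\to0$ as $r\downarrow0$.
\end{defi}

\begin{defi}[The spaces $\B$, $\B_0$ and $\M$]
We set $\B(\Omega)=BV_{loc}(\Omega)\cap L^\infty_{loc}(\Omega)$. The subspace $\B_0(\Omega)$ consists of the functions which are approximately continuous $\H^{N-1}$-a.e. The space $\M(\Omega)$ consists of the signed Radon measures which vanish on $\H^{N-1}$-negligible sets.
\end{defi}

For the next result, see \cite[Lemma 3.76 and Corollary 3.80]{AFP} and \cite[Section 5.9]{EG}.

\begin{thm}[Federer, Vol'pert]\label{fine}
If $f\in\B(\Omega)$, then $\partial_if\in\M(\Omega)$, and $f_\ep\to\ov f$ at $\H^{N-1}$-almost every point as $\ep\downarrow0$.
\end{thm}

\subsection{Compositions and products}

\begin{lemma}\label{stab}
Let $F:\Omega'\to\Omega$ be a locally biLipschitz homeomorphism between open subsets of $\R^N$, and let $\Phi:\R^m\to\R$ be locally Lipschitz. If $f\in\B(\Omega)^m$, then $\Phi\circ f\circ F\in\B(\Omega')$, and the same holds with $\B_0$ in place of $\B$. Moreover, $\ov{h\circ F}=\ov h\circ F$ for all $h\in\B(\Omega)$.
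\end{lemma}

\begin{proof}
Locally, the Lipschitz functions $\Phi\circ f_\ep\circ F$ converge in $L^1$ to $\Phi\circ f\circ F$. Their gradients are bounded by $C|\nabla f_\ep|\circ F$, hence they are bounded in $L^1$, and the limit is $BV$. The other claims hold because $F$ and $F^{-1}$ preserve $\H^{N-1}$-negligible sets and points of density $0$, while $\Phi$ preserves approximate continuity.
\end{proof}

In particular, $\B(\Omega)$ and $\B_0(\Omega)$ are algebras.

\begin{lemma}[Vol'pert's Leibniz rule]\label{leib}
Let $f,h\in\B(\Omega)$ and $a\in\B_0(\Omega)$. Then
\begin{enumerate}[(a)]
\item $\ov{f+h}=\ov f+\ov h$ and $\ov{af}=\ov a\,\ov f$, $\H^{N-1}$-almost everywhere;
\item $\partial_i(fh)=\ov f\,\partial_ih+\ov h\,\partial_if$;
\item $\ov{fh}\;\partial_ia=\ov f\;\ov h\;\partial_ia$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) follows from Theorem~\ref{fine}. Indeed, mollification is linear, and at a point $x$ of approximate continuity of $a$ we have
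$$|(af)_\ep(x)-\ov a(x)f_\ep(x)|\le C\fint_{B_\ep(x)}|a-\ov a(x)|\,dy\longrightarrow0.$$
To prove (b), take $\varphi\in C_c^\infty(\Omega)$ and $\ep$ small. Since $f_\ep$ is smooth and the mollifier is even,
$$-\int f_\ep h\,\partial_i\varphi\,dx=\int\varphi f_\ep\,d(\partial_ih)+\int\varphi h\,\partial_if_\ep\,dx=\int\varphi f_\ep\,d(\partial_ih)+\int(\varphi h)_\ep\,d(\partial_if).$$
By Theorem~\ref{fine} and (a), $f_\ep\to\ov f$ and $(\varphi h)_\ep\to\varphi\ov h$ almost everywhere for both measures on the right. Dominated convergence gives (b). Finally, (c) is obtained by expanding the two sides of $\partial_i\bigl(a(fh)\bigr)=\partial_i\bigl((af)h\bigr)$ with (a) and (b), and cancelling the terms containing $\partial_if$ and $\partial_ih$.
\end{proof}

By (a), the product $a\mu:=\ov a\mu$ makes $\M(\Omega)$ a module over $\B_0(\Omega)$, and we shall omit the bar on $\B_0$ functions. We keep it on $\B$ functions, because $\ov{fh}$ and $\ov f\;\ov h$ may differ where both factors jump.

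\section{$DC_0$ Riemannian manifolds and their tensors}\label{sec:man}

\subsection{The manifolds}

A function on an open subset of $\R^N$ is $DC$ if it is locally a difference of concave functions. It is then locally Lipschitz and its partial derivatives belong to $\B$, see \cite[Section 6.3]{EG}. From now on, repeated indices are summed.

\begin{defi}[$DC_0$ Riemannian manifold]\label{manifold}
A $DC_0$ Riemannian manifold is a second countable topological $N$-manifold $M$ with an atlas and a metric $g$ such that:
\begin{enumerate}[(a)]
\item the transition maps are $DC$, and their partial derivatives belong to $\B_0$;
\item in each chart, $g$ is a symmetric, locally uniformly positive definite matrix $G=(g_{ij})$ with entries in $\B_0$, and these matrices transform almost everywhere as a covariant $2$-tensor.
\end{enumerate}
Restrictions of charts to open subsets are counted as charts. A function on an open subset of $M$ is $DC$ if it is $DC$ in every chart.
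\end{defi}

The coordinate functions are $DC$ by (a). The transition maps are locally biLipschitz. Hence, by Lemma~\ref{stab}, the spaces $\B$, $\B_0$, $\M$ and the precise representative are well defined on open subsets of $M$. The same lemma shows that, in a chart, the entries $g^{ij}$ of $G^{-1}$, the function
$$\rho=\sqrt{\det G}$$
and its reciprocal belong to $\B_0$. First order calculus is that of any Lipschitz manifold: the volume measure $v_g=\rho\,dx$ and the almost everywhere defined differential $d\psi$ of a locally Lipschitz function do not depend on the chart.

\subsection{Tensors}

\begin{defi}[Tensors]\label{tensor}
Let $E$ be one of $\B_0$, $\B$, $\M$. An $E$-tensor on an open set $\Omega\subset M$ assigns to each chart $(U,x)$ with $U\subset\Omega$ an array of elements of $E(U)$, subject to the classical transformation law. Thus the components in a chart $x$ are obtained from those in a chart $y$ by multiplying by one Jacobian matrix $(\partial y^j/\partial x^i)$ for each lower index and one matrix $(\partial x^k/\partial y^l)$ for each upper index.
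\end{defi}

The Jacobian matrices have entries in the ring $\B_0$, they satisfy the chain rule there, and $E$ is a $\B_0$-module. So the usual linear algebra applies. Any array in one chart defines a tensor on the domain of that chart. We may contract indices, and lower or raise them with $g$ (notation $\flat$ and $\sharp$). If $u$ is $DC$, then $du$ and $\nabla u=(du)^\sharp$ are $\B$-tensors.

If $S$ is a $\B$-tensor, let $\ov S$ be the array of the precise representatives of its components. By Lemma~\ref{leib}(a), $\ov S$ obeys the transformation law $\H^{N-1}$-a.e., and the bar commutes with contractions and with $\flat$ and $\sharp$. In particular, $\ov S\otimes T$ is an $\M$-tensor whenever $T$ is, and $T$ can be evaluated on precise representatives of $\B$-vector fields.

\begin{remark}[Comparison with \cite{AB}]\label{dictionary}
The classes $\mathcal{BV}$ and $\mathcal{BV}_0$ of \cite{AB} are defined by an additional continuity condition. They are contained in $\B$ and $\B_0$ respectively, and $\mathcal{GM}=\M$. Hence our definitions include the manifolds and tensors considered there. The precise representatives agree $\H^{N-1}$-a.e., both being limits of mollifications.

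The only difference is a normalization. In \cite{AB}, a measure $\mu$ is pulled back from a chart $y$ to a chart $x$ by the rule $F^*\mu=|\det(\partial x/\partial y)|\,\mu$, where $F=y\circ x^{-1}$ and we regard all measures as measures on $M$. Since $|\det(\partial x/\partial y)|=\rho_y/\rho_x$, a family of arrays of measures is a tensor in the sense of \cite{AB} exactly when its product with $\rho$ is a tensor in our sense. The factor $\rho$ is also the one inserted in \cite{AB} in order to integrate over $M$.
\end{remark}

\begin{remark}[Norm of a tensor]
Locally, an $\M$-tensor can be written $T=\tau\sigma$, where $\sigma\in\M$ is nonnegative and $\tau$ is a Borel tensor field. By homogeneity, the measure $|T|_g:=|\tau|_g\,\sigma$ does not depend on $\sigma$. It is the total variation of the components of $T$ in an orthonormal frame, that is, the norm defined in \cite{AB}. The estimate $|T(\ov X_1,\dots,\ov X_p)|\le|\ov X_1|_g\cdots|\ov X_p|_g\,|T|_g$ is the Cauchy--Schwarz inequality for $\tau$.
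\end{remark}

\section{Covariant derivative of tensors}\label{sec:cov}

\subsection{Definitions and main result}

\begin{defi}[Covariant derivative in a chart]
In a chart $(U,x)$, the Christoffel symbols are the measures
$$\Gamma^k_{ij}=\tfrac12\,g^{kl}\bigl(\partial_ig_{jl}+\partial_jg_{il}-\partial_lg_{ij}\bigr).$$
Given a $\B$-tensor $S$ on $U$, we denote by $D^xS$ the $\M$-tensor on $U$ whose components in this chart are
\begin{equation}\label{formula}
(D^xS)^{k_1\dots k_q}_{i\,j_1\dots j_p}=\rho\,\Bigl(\partial_iS^{k_1\dots k_q}_{j_1\dots j_p}+\sum_{r=1}^q\ov S^{\,k_1\dots m\dots k_q}_{j_1\dots j_p}\,\Gamma^{k_r}_{im}-\sum_{r=1}^p\ov S^{\,k_1\dots k_q}_{j_1\dots m\dots j_p}\,\Gamma^m_{ij_r}\Bigr),
\end{equation}
where $m$ stands in the $r$-th place.
\end{defi}

\begin{defi}[Levi-Civita operator]
Let $\Omega\subset M$ be open. Let $D$ be a linear map sending each $\B$-tensor on $\Omega$ to an $\M$-tensor on $\Omega$ with one more lower index, always placed first. We call $D$ a Levi-Civita operator on $\Omega$ if:
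\begin{itemize}
\item[(D1)] $D$ commutes with contractions, and $D(S\otimes T)=DS\otimes\ov T+\ov S\otimes DT$;
\item[(D2)] $Dg=0$;
\item[(D3)] $Ddu$ is symmetric for every $DC$ function $u$;
\item[(D4)] for every $\B$-vector field $V$ and every compactly supported Lipschitz function $\psi$,
$$\int_\Omega\psi\,\tr DV=-\int_\Omega d\psi(V)\,dv_g.$$
\end{itemize}
We write $\dv V=\tr DV$ and $\hes u=Ddu$. For a $\B$-vector field $X$, we write $D_XS$ for the contraction of $\ov X$ with the first index of $DS$.
\end{defi}

\begin{thm}\label{main}
Let $M$ be a $DC_0$ Riemannian manifold. There is a unique family $D$ of Levi-Civita operators on the open subsets of $M$ which commutes with restrictions. In every chart, $D$ is given by \eqref{formula}. In particular, $D^xS=D^yS$ on the common domain of any two charts $x$ and $y$.
\end{thm}

By Remark~\ref{dictionary}, the last assertion is the compatibility formula $F^*(DS)=D(F^*S)$ of \cite[Propositions 4.9 and 4.16]{AB}.

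\subsection{Existence in a chart}

\begin{prop}\label{existence}
For every chart $(U,x)$, the map $D^x$ is a Levi-Civita operator on $U$.
\end{prop}

\begin{proof}
When an upper and a lower index are contracted, the two corresponding terms in the sums of \eqref{formula} cancel. The product rule in (D1) follows from Lemma~\ref{leib}(b) for the derivative term, and from Lemma~\ref{leib}(c) for the terms containing $\Gamma$, since $g_{ij}\in\B_0$. The definition of $\Gamma$ gives $g_{mk}\Gamma^m_{ij}+g_{jm}\Gamma^m_{ik}=\partial_ig_{jk}$, which is (D2). Both $\partial_i\partial_ju$ and $\Gamma^k_{ij}$ are symmetric in $i,j$, which gives (D3).

It remains to check (D4). Applying Lemma~\ref{leib}(b) to $\rho^2$ and to the polynomial $\det G$, we get
$$2\rho\,\partial_m\rho=\partial_m\det G=\rho^2g^{il}\partial_mg_{il}=2\rho^2\,\Gamma^i_{im}.$$
Therefore, by the same lemma,
\begin{equation}\label{div}
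\tr D^xV=\rho\,\partial_iV^i+\ov V^{\,m}\partial_m\rho=\partial_i(\rho V^i),
\end{equation}
and (D4) is the Euclidean integration by parts formula.
\end{proof}

\subsection{Uniqueness}

The following consequences of the rules will be used again in Section~\ref{sec:hess}.

\begin{lemma}\label{rules}
Let $D$ be a Levi-Civita operator on $\Omega$. Let $f$ be a function, $\omega$ a $1$-form and $X,Y$ vector fields, all of class $\B$, and let $u,v$ be $DC$ functions. Then
\begin{align}
\dv(fX)&=\ov f\,\dv X+D_Xf,\label{r1}\\
D_X(\omega(Y))&=D\omega(\ov X,\ov Y)+\ov\omega(D_XY),\label{r2}\\
D(Y^\flat)&=(DY)^\flat,\label{r3}\\
D_X\bigl(g(\nabla u,\nabla v)\bigr)&=\hes u(\ov X,\ov{\nabla v})+\hes v(\ov X,\ov{\nabla u}).\label{r4}
\end{align}
\end{lemma}

\begin{proof}
For the first three identities, apply (D1) to $f\otimes X$, $\omega\otimes Y$ and $g\otimes Y$ and contract, using (D2) in the third case. For the last one, take $\omega=du$ and $Y=\nabla v$ in \eqref{r2}, and note that $\ov{du}(D_X\nabla v)=\hes v(\ov X,\ov{\nabla u})$ by \eqref{r3}.
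\end{proof}

\begin{prop}\label{uniqueness}
On the domain of a chart $(U,x)$ there is at most one Levi-Civita operator.
\end{prop}

\begin{proof}
Let $D$ be such an operator. By (D4), the measure $\dv V$ is determined for every $\B$-vector field $V$. By \eqref{r1}, so is
$$D_Xf=\dv(fX)-\ov f\,\dv X.$$
Taking for $X$ the coordinate vector fields, we see that $D$ is determined on functions.

Next, let $u,v,w$ be $DC$ functions. Three applications of \eqref{r4} and the symmetry (D3) give
\begin{equation}\label{koszul}
2\hes u(\ov{\nabla v},\ov{\nabla w})=D_{\nabla v}\bigl(g(\nabla u,\nabla w)\bigr)+D_{\nabla w}\bigl(g(\nabla u,\nabla v)\bigr)-D_{\nabla u}\bigl(g(\nabla v,\nabla w)\bigr).
\end{equation}
The right-hand side only involves $D$ on functions. The vector fields $\nabla x^1,\dots,\nabla x^N$ form a basis over $\B_0$, since $G$ is invertible over $\B_0$. Hence \eqref{koszul}, with coordinate functions as $v$ and $w$, determines $Ddu$. By \eqref{r3}, it also determines $D\nabla u$.

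Finally, every $\B$-tensor on $U$ is a finite sum of tensor products of a $\B$ function with some of the fields $dx^j$ and $\nabla x^k$. Its derivative is therefore determined by (D1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On the common domain of two charts $x$ and $y$, both $D^x$ and $D^y$ are Levi-Civita operators by Proposition~\ref{existence}. They coincide by Proposition~\ref{uniqueness}. Thus \eqref{formula} defines an operator $D$ on each open subset of $M$, compatibly with restrictions. The rules (D1)--(D3) are local, and (D4) reduces to the case of a chart by a Lipschitz partition of unity. Uniqueness follows from Proposition~\ref{uniqueness}.
\end{proof}

\section{Hessian and Laplacian}\label{sec:hess}

In this section $D$ is the operator of Theorem~\ref{main} and $\Omega\subset M$ is open. For $f\in\B(\Omega)$ we call $(Df)^\sharp$ the measure-valued gradient of $f$. This is the meaning of $\nabla|\nabla u|_g^2$ below.

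\subsection{The classical identities}

\begin{defi}[Laplacian]
The Laplacian $\Delta^gu\in\M(\Omega)$ of a $DC$ function $u$ on $\Omega$ is the trace of $\hes u=Ddu$ with respect to $g$.
\end{defi}

The next result contains \cite[Propositions 5.3, 5.8, 5.9 and 6.1]{AB}.

\begin{prop}\label{identities}
Let $u$ be a $DC$ function, let $X,Y$ be $\B$-vector fields and let $\psi$ be a compactly supported Lipschitz function on $\Omega$. Then
\begin{enumerate}[(a)]
\item $\hes u(\ov X,\ov Y)=D_X(du(Y))-\ov{du}(D_XY)$;
\item $D_{\nabla u}\nabla u=\frac12\nabla|\nabla u|_g^2$;
\item $\Delta^gu=\partial_i(\rho\,g^{ij}\partial_ju)$ in every chart, and $\int_\Omega\psi\,\Delta^gu=-\int_\Omega g(\nabla u,\nabla\psi)\,dv_g$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (a) is \eqref{r2} with $\omega=du$. By \eqref{r4}, (D3) and \eqref{r3}, in this order,
$$\tfrac12D_X|\nabla u|_g^2=\hes u(\ov X,\ov{\nabla u})=\hes u(\ov{\nabla u},\ov X)=g(D_{\nabla u}\nabla u,\ov X)$$
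for all $X$, which is (b). Last, $\Delta^gu=\dv\nabla u$ by \eqref{r3}, so (c) follows from \eqref{div} and (D4).
\end{proof}

\subsection{Integration by parts for the Hessian}

\begin{prop}\label{gamma2}
Let $u,v$ be $DC$ functions on $\Omega$ and set $h=g(\nabla v,\nabla u)$. For every compactly supported Lipschitz function $\psi$ on $\Omega$,
$$\int_\Omega\psi\,\hes v(\ov{\nabla u},\ov{\nabla u})=-\int_\Omega\psi\,\ov h\,\Delta^gu-\frac12\int_\Omega\psi\,g\bigl(\ov{\nabla v},\nabla|\nabla u|_g^2\bigr)-\int_\Omega h\,g(\nabla u,\nabla\psi)\,dv_g.$$
\end{prop}

\begin{proof}
By \eqref{r1} and items (a) and (b) of Proposition~\ref{identities},
$$\dv(h\nabla u)=\ov h\,\Delta^gu+D_{\nabla u}h=\ov h\,\Delta^gu+\hes v(\ov{\nabla u},\ov{\nabla u})+\tfrac12\,g\bigl(\ov{\nabla v},\nabla|\nabla u|_g^2\bigr).$$
Integrate against $\psi$ and apply (D4).
\end{proof}

\begin{remark}
If $u$ is $DC_0$, then $\nabla u$ is a $\B_0$-vector field, so $\ov h=g(\ov{\nabla v},\ov{\nabla u})$ holds $\H^{N-1}$-a.e.\ and we recover \cite[Proposition 6.2]{AB}. For general $u$, the bar must be placed on the product. For instance, if $u=v=|x|$ on $\R$, then $\ov h=1$ and the formula reads $0=-2\psi(0)-0+2\psi(0)$, whereas $\ov{\nabla u}$ vanishes at the origin.
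\end{remark}

\section{Alexandrov spaces}

Let $A$ be an $N$-dimensional Alexandrov space with curvature bounded below. Let $A^*$ be the open dense set of points admitting a $\delta$-strainer with $N$ pairs, for a fixed small $\delta>0$ depending on $N$. Otsu and Shioya \cite{OS} and Perelman \cite{Per} proved that $A^*$, with charts made of averaged distance functions, is a $DC_0$ Riemannian manifold with $v_g=\H^N$, and that semiconcave functions are $DC$ in these charts. We refer to \cite[Section 7]{AB} for an account of this structure theorem and of Perelman's almost everywhere second order expansion. These two results are not used above and we do not reprove them.

Consequently, Theorem~\ref{main} and Propositions~\ref{identities} and~\ref{gamma2} hold on $A^*$. In particular, the distance from a point $p$ has a measure-valued Hessian on $A^*\setminus\{p\}$, and it may be taken as either of the functions $u$, $v$ in Proposition~\ref{gamma2}.

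\end{document}
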